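\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\vv}{\mathbf v}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\tu}{\tilde u}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A sharp threshold for finite flux]{Entire solutions of non-Abelian Chern-Simons systems: a sharp threshold for finite flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the relativistic self-dual Chern-Simons system in $\R^2$ for a simple Lie algebra of any rank, with finitely many vortex points and no symmetry assumption. Let $h$ be the Coxeter number. We prove that a solution whose energy in $B_R$ is $O(R^\ga)$ for some $\ga<1/h$ has integrable nonlinear terms and is topological, non-topological or of mixed type, with logarithmic asymptotics. Every radial solution has this property, which extends the classification of Huang and Lin to all ranks. For every simple Lie algebra we also construct non-topological solutions whose fluxes grow exactly like $R^{1/h}$. Thus the threshold is sharp, and the integrability problem posed by Kuo, Lee and Lin for non-radial $SU(3)$ solutions has a negative answer.
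\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with entire solutions of the Chern-Simons system
\begin{equation}\label{cs}
\Delta u_i+\sum_{j=1}^nK_{ij}f_j(u)=4\pi\sum_{k=1}^{N_i}\delta_{p_{ik}}\quad\text{in }\R^2,\qquad 1\le i\le n,
\end{equation}
where $K$ is the Cartan matrix of a simple Lie algebra of rank $n\ge1$ and
$$f_j(u)=e^{u_j}\Big(1-\sum_{l=1}^nK_{jl}e^{u_l}\Big).$$
The vortex points $p_{ik}$ need not be distinct. By a solution we mean that each $u_i-\sum_k\ln|x-p_{ik}|^2$ is smooth in $\R^2$ and \eqref{cs} holds. Nothing is assumed at infinity.

System \eqref{cs} describes self-dual configurations of the relativistic non-Abelian Chern-Simons model, when the gauge field lies in a Cartan subalgebra and the Higgs field lies in the span of the simple root vectors; see \cite{D,Y}. For $n=1$ it is the Abelian Chern-Simons-Higgs equation. Fix $d_j>0$ such that $(d_iK_{ij})$ is symmetric. Up to normalization, the $f_j$ are the components of the magnetic field, and the energy in a set $\Omega$ is
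$$E(\Omega)=\int_\Omega\E\,dx,\qquad \E=\sum_jd_je^{u_j}\Big(|\nabla u_j|^2+\big(1-(Ke^u)_j\big)^2\Big).$$
Here $e^u=(e^{u_1},\dots,e^{u_n})$. Put $\rho=(1,\dots,1)$. The model has $2^n$ vacua $\vv^I$, indexed by $I\subset\{1,\dots,n\}$:
$$\vv^I_i=(K_I^{-1}\rho_I)_i>0\ \text{ for }i\in I,\qquad \vv^I_j=0\ \text{ for }j\notin I,$$
where $K_I$ is the principal submatrix. A solution with $e^{u(x)}\to\vv^I$ as $|x|\to\infty$ is called {\it topological} if $I=\{1,\dots,n\}$, {\it non-topological} if $I=\emptyset$, and of {\it mixed type} otherwise.

We address two basic questions. Which solutions belong to one of these types? Does a solution of one of these types have finite flux?

\subsection{Main results}
The answers involve the Coxeter number $h$. It equals $n+1$ for $SU(n+1)$, $4$ for $B_2$ and $6$ for $G_2$. We write $B_R=B(0,R)$.

\begin{theorem}\label{th1}
For any solution $u$ of \eqref{cs}, the following are equivalent.
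\begin{itemize}
\item[$(i)$] $E(\R^2)<\infty$.
\item[$(ii)$] $f_j(u)\in L^1(\R^2)$ for all $j$.
\item[$(iii)$] There is a set $I$ such that, as $|x|\to\infty$, $e^{u(x)}\to\vv^I$ and
\begin{equation}\label{log}
u_j(x)=-2\al_j\ln|x|+O(1)\quad\text{with }\al_j>1,\qquad j\notin I.
\end{equation}
\item[$(iv)$] For some $\ga\in(0,1/h)$, one of $E(B_R)$ and $\int_{B_R}|f(u)|$ is $O(R^\ga)$ as $R\to\infty$.
\item[$(v)$] For some $\ga\in(0,1/h)$, $\min_ju_j(x)\ge-C|x|^\ga$ for large $|x|$.
\end{itemize}
Moreover, every radially symmetric solution satisfies $(i)$--$(v)$.
\end{theorem}

The Dynkin diagram is a tree, so we can fix signs $\varsigma_j=\pm1$ that differ on adjacent nodes. Let $\theta_j(x)\in[0,\pi]$ be the angle between $x$ and $(\varsigma_j,0)$.

\begin{theorem}\label{th2}
For every simple Lie algebra, there are a finite configuration of vortex points, positive constants $k_1,\dots,k_n$ and a non-topological solution $u$ of \eqref{cs} such that, for all $j$,
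\begin{gather}
u_j(x)=-2k_j|x|^{1/h}\sin\frac{\theta_j(x)}h-\Big(2-\frac2h\Big)\ln|x|+O(1)\quad\text{as }|x|\to\infty,\label{plume}\\
\int_{B_R}f_j(u)\,dx=(2k_j+o(1))R^{1/h}\quad\text{as }R\to\infty.\label{flux}
\end{gather}
In particular, no $f_j(u)$ is integrable, and Theorem \ref{th1} becomes false if $\ga=1/h$ is allowed in $(iv)$ or $(v)$.
\end{theorem}

\subsection{Motivations and remarks}
Topological solutions exist for all vortex configurations by the work of Yang \cite{Y}. In rank two, non-topological solutions were obtained by perturbation from the Toda system \cite{ALW}, by degree theory in the radial class \cite{CKL,CL1}, and as families that blow up at infinity \cite{CL2,KLL}. These solutions all satisfy \eqref{log}, and the problem of prescribing the fluxes is formulated in terms of the exponents $\al_j$. The basis for this formulation is the following result of Huang and Lin.

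\medskip
\noindent{\bf Theorem A.} \cite{HL1,HL2} {\it Let $n=2$ and let all vortex points be at the origin. Then every radial solution of \eqref{cs} is topological, non-topological or of mixed type, and the non-topological ones satisfy \eqref{log}.}
\medskip

The main difficulty in Theorem A is the integrability of the $f_j$, which change sign and are not monotone in the unknowns. Kuo, Lee and Lin \cite[Section 1]{KLL} singled out this integrability for non-radial solutions of the $SU(3)$ system as an important open problem. Theorem \ref{th2} shows that it can fail, and Theorem \ref{th1} gives the optimal growth exponent below which it holds.

\begin{remark}
Without vortices and without a boundary condition, functions of one variable give trivial examples of infinite energy. The point of Theorem \ref{th2} is that all components tend to $-\infty$ uniformly. The flux escapes along the horizontal axis, in channels of width about $|x|^{1-1/h}$. The vortex points are produced by the construction and are not prescribed. We do not discuss mixed-type solutions of infinite flux.
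\end{remark}

\begin{remark}
The solutions of Chen and Lin \cite{CL2} carry bubbles at several widely separated scales. One might try to continue this indefinitely, with non-radial clusters of bubbles, and so obtain slowly divergent flux. Theorem \ref{th1} rules this out.
\end{remark}

\begin{remark}
We borrow several tools. Blow-down at P\'olya peaks comes from value distribution theory; see \cite{E} for its relation to the Toda system. We also use Almgren's frequency argument \cite{A}, Delort's weak continuity argument \cite{De}, and the growing discs of Jerrard \cite{J} and Sandier \cite{S}. What makes them applicable is Lemma \ref{lw}: after projection onto the Weyl chamber, a map known in Lie theory as the Langlands retraction, a solution of \eqref{cs} has subharmonic coordinates. The construction uses the classical Darboux transformation for the potential $2\sech^2y$.
\end{remark}

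Section 2 contains estimates valid for all solutions. Theorem \ref{th1} is proved in Section 3, and Theorem \ref{th2} in Section 4.

\section{Basic estimates}

Let $\beta_j$ be the $j$-th column of $K$ and put $\ell_j(\xi)=(K^{-1}\xi)_j$, so that $\xi=\sum_j\ell_j(\xi)\beta_j$. On the target $\R^n$ we use the inner product and norm given by
$$\ip\xi\eta=\sum_jd_j\xi_j\ell_j(\eta),\qquad\text{so that}\quad\ip\xi{\beta_j}=d_j\xi_j.$$
The orthogonal reflections $s_j\xi=\xi-\xi_j\beta_j$ generate the Weyl group. We need the following standard facts; see \cite{B}.
\begin{itemize}
\item $K^{-1}$ has positive entries. Each $K_I^{-1}$ has non-negative entries and a positive diagonal.
\item The product of all the $s_j$, in any order, has order $h$ and fixes no non-zero vector.
\item There is a vector $k$ with positive entries such that
\begin{equation}\label{pf}
\sum_{j\ne i}K_{ij}k_j=-2k_i\cos\frac\pi h\quad\text{for all }i.
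\end{equation}
\end{itemize}

In Sections 2 and 3, $u$ is a fixed solution, on which constants may depend. Choose $R_0\ge1$ so that $B_{R_0/2}$ contains the vortex points. Set
$$Z=Ke^u,\qquad\Phi=\ip\rho Z=\sum_jd_je^{u_j},\qquad F=\Phi-\tfrac12|Z|^2.$$
These functions and $\E$ are smooth in $\R^2$. From \eqref{cs} we get
\begin{equation}\label{id}
\Delta\Phi=\sum_jd_je^{u_j}\big(|\nabla u_j|^2+Z_j^2-Z_j\big)=\E-\sum_jd_jf_j.
\end{equation}
In particular, $\Delta(\Phi-\ip\rho u)=\E$ away from the vortex points.

\begin{lemma}\label{lb}
We have $\Phi\le|\rho|^2$, and $e^u$ is Lipschitz in $\R^2$. Moreover,
\begin{equation}\label{Ef}
E(B_R)\le C+C\int_{B_{2R}}|f|.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum_jd_je^{u_j}Z_j=|Z|^2$, the Cauchy-Schwarz inequality and \eqref{id} give $\Delta\Phi\ge|Z|^4/\Phi-|Z|^2$. Also $|Z|\ge\Phi/|\rho|$. Hence $v=(\Phi-|\rho|^2)^+$ satisfies $\Delta v\ge cv^3$ in $\R^2$, and $v=0$ by the Keller-Osserman estimate.

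Now $u_j$ is bounded above and has bounded Laplacian away from the vortices. The Harnack inequality and the gradient estimate give $|\nabla u_j|\le C(1+|u_j|)$ outside $B_{R_0}$, so $\nabla e^{u_j}$ is bounded. Testing \eqref{id} with a cut-off function gives \eqref{Ef}.
\end{proof}

The next lemma removes the changes of sign of $f$.

\begin{lemma}\label{lw}
There are a locally Lipschitz map $w:\R^2\to[0,\infty)^n$ and signed Radon measures $\mu_j$ with $\Delta w=\sum_j\mu_j\beta_j$, such that outside $B_{R_0}$
\begin{equation}\label{w}
\mu_j\ge0,\qquad|w+u|\le C,\qquad|\nabla(w+u)|^2\le C\E.
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in\R^n$, let $m=m(\xi)$ minimize $|Km-\xi|$ over $m\in[0,\infty)^n$. Then $Km\ge\xi$ componentwise, with equality on the support of $m$. For any $I$ we have $K_Im_I\ge(Km)_I\ge\xi_I$, so $m_I\ge K_I^{-1}\xi_I$. Extending these vectors by zero, we obtain
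$$m_j(\xi)=\max_I\,(K_I^{-1}\xi_I)_j,$$
and the maximum is attained when $I$ is the support of $m$.

Away from the vortices put $\xi=u+\rho\ln2$ and $w=Km(\xi)-\xi\ge0$. As $\xi$ is bounded above, $m$ is bounded. On the support $I$ of $m$ we have $\xi_i=(Km)_i\ge-C$. Therefore $|\nabla m|^2\le C\sum_{i\in I}|\nabla u_i|^2\le C\E$ almost everywhere.

Fix a point $x_0$, let $I$ be the support of $m$ there, and let $I^c$ be its complement. For $l\in I^c$ we have $\xi_l\le(Km)_l\le0$ at $x_0$. Thus $Z_l\le2e^{u_l}\le1$ and $f_l\ge0$ at $x_0$. The smooth function $\varphi=(K_I^{-1}\xi_I)_j-\ell_j(\xi)$ touches $\ell_j(w)$ from below at $x_0$, and
$$\Delta\varphi=f_j\ \text{ if }j\notin I,\qquad\Delta\varphi=-(K_I^{-1}K_{II^c}f_{I^c})_j\ \text{ if }j\in I.$$
In both cases $\Delta\varphi(x_0)\ge0$. A continuous function with such a lower support function at every point is subharmonic. Hence $\ell_j(w)$ is subharmonic away from the vortices. Finally, multiply $w$ by a cut-off function that vanishes on $B_{R_0/2}$ and equals $1$ outside $B_{3R_0/4}$.
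\end{proof}

Outside $B_{R_0}$ we have
\begin{equation}\label{sign}
\ip w{\Delta w}=\sum_jd_jw_j\mu_j\ge0.
\end{equation}
Let $\nu=\sum_jd_j\mu_j=\Delta\ip\rho w$. The function $\ip\rho w$ is comparable to $|w|$, and outside $B_{R_0}$ it differs from $\Phi-\ip\rho u$ by a bounded function. Therefore
\begin{equation}\label{comp}
\Big|\int\psi\,\E\,dx-\int\psi\,d\nu\Big|\le C\big(\|\Delta\psi\|_{L^1}+|\psi(0)|\big)
\end{equation}
for every $\psi\in C_c^\infty(\R^2)$ that is constant on $B_{R_0}$.

The zeros of $\sum_jd_jy_j(1-(Ky)_j)^2$ in $[0,\infty)^n$ are exactly the vacua. By Lemma \ref{lb}, for each $\delta>0$ there is $c_\delta>0$ such that
\begin{equation}\label{clear}
\min_I|e^{u(x)}-\vv^I|\ge\delta\quad\Longrightarrow\quad\E\ge c_\delta\ \text{ on }B(x,c_\delta).
\end{equation}
Let $F_I$ be the value of $F$ at $e^u=\vv^I$. Note that $\partial F/\partial e^{u_j}=d_j(1-Z_j)$. At $\vv^I$, the factor $1-Z_j$ vanishes for $j\in I$ and is at least $1$ for $j\notin I$. So we can fix $\delta_0>0$ such that the closed $\delta_0$-balls about the vacua are disjoint and
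\begin{equation}\label{near}
|F-F_I|+\sum_{j\notin I}e^{u_j}\le C\E\quad\text{wherever }|e^u-\vv^I|\le\delta_0.
\end{equation}
Put $X_I=\{x:|e^{u(x)}-\vv^I|\le\delta_0/2\}$.

\begin{lemma}\label{la}
Let $\Omega$ be a disc, a square, or an annulus whose radii have ratio between $2$ and $e^4$. If $|\Omega\cap X_I|\ge2^{-n-1}|\Omega|$, then
\begin{equation}\label{area}
|\Omega\setminus X_I|+\int_\Omega|F-F_I|\le C\big(E(\Omega)+E(\Omega)^2\big).
\end{equation}
If $E(B_R)=o(R)$, then there is a set $I$ with $|B_R\setminus X_I|=o(R^2)$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be a smooth function of $e^u$ that equals $0$ on $X_I$ and $1$ where $|e^u-\vv^I|\ge\delta_0$. Where $\nabla\vartheta\ne0$ we have $\E\ge c$, so $|\nabla\vartheta|\le C\sqrt\E\le C\E$. The scale-invariant Sobolev-Poincar\'e inequality gives $\|\vartheta\|_{L^2(\Omega)}\le CE(\Omega)$. Together with \eqref{clear} and \eqref{near}, this proves \eqref{area}.

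The complement of $\bigcup_IX_I$ in $B_R$ has area at most $CE(B_R)$. If $E(B_R)=o(R)$, then for large $R$ the first part applies to some $I(R)$ and gives $|B_R\setminus X_{I(R)}|=o(R^2)$. Comparing radii in $[R,2R]$ shows that $I(R)$ is eventually constant.
\end{proof}

We finish with the Pohozaev identity. Let $G=F-F_I$, for any $I$. The tensor
$$\mathsf T_{ab}=\ip{\partial_au}{\partial_bu}-\delta_{ab}\big(\tfrac12|\nabla u|^2-G\big)$$
has trace $2G$ and is divergence free away from the vortices. Hence $\mathbf F=\int_{\partial B_r}\mathsf T\mathbf n$ does not depend on $r\ge R_0$. For a disc $B=B(x_0,r)$,
\begin{equation}\label{poh}
r\int_{\partial B}\big(|u_{\mathbf n}|^2-|u_\tau|^2+2G\big)=4\int_BG+\Pi(B),
\end{equation}
where $u_{\mathbf n}$ and $u_\tau$ are the normal and tangential derivatives. Here $\Pi(B)=0$ if $B$ is disjoint from $B_{R_0}$, while $\Pi(B)=\Pi_0-2x_0\cdot\mathbf F$, with a constant $\Pi_0$, if $B\supset B_{R_0}$.

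\section{Classification via the blow-down analysis}

We begin with solutions of finite energy.

\begin{lemma}\label{lfin}
In Theorem \ref{th1}, $(i)$ implies $(ii)$ and $(iii)$.
\end{lemma}

\begin{proof}
By \eqref{clear}, $e^u$ converges to a vacuum $\vv^I$. By \eqref{near}, $\Psi=\sum_{j\notin I}e^{u_j}$ is integrable. Let $Y=\operatorname{diag}(\vv_i^I)_{i\in I}$ and $v=(u_i-\ln\vv_i^I)_{i\in I}$. Near infinity,
$$\Delta v=(K_IY)^2v+O(|v|^2+\Psi).$$
The matrix $K_IY$ is self-adjoint and positive for the norm $\|v\|^2=\sum_id_i\vv^I_iv_i^2$. So Kato's inequality gives
\begin{equation}\label{kato}
\Delta\|v\|\ge c\|v\|-C\Psi\quad\text{for large }|x|.
\end{equation}
Testing with cut-off functions shows that $v$ is integrable near infinity. Since $|f|\le C(\|v\|+\Psi)$ there, $(ii)$ follows.

As $f\in L^1\cap L^\infty$ and $u$ is bounded above, the Liouville theorem gives
\begin{equation}\label{rep}
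u_i(x)=c_i+\sum_k\ln|x-p_{ik}|^2-\frac1{2\pi}\int\ln\frac{|x-y|}{1+|y|}\,(Kf)_i\,dy.
\end{equation}
Thus $u_j=-(2\al_j+o(1))\ln|x|$, and $\al_j\ge1$ for $j\notin I$.

Suppose that $J=\{j\notin I:\al_j=1\}$ is not empty. Put $I'=I\cup J$ and
$$\varphi=\sum_{j\in J}(K_{I'}^{-1}u_{I'})_j=\sum_{i\in I'}b_iu_i.$$
Then $b_i\ge0$ and $b:=\sum_{j\in J}b_j>0$. Near infinity, for some $\eta>0$,
$$\Delta\varphi=-\sum_{j\in J}f_j+O\Big(\sum_{l\notin I'}e^{u_l}\Big)\le C|x|^{-2-\eta}.$$
Let $a(t)$ be $2bt$ plus the mean of $\varphi$ on $|x|=e^t$. Then $a'\to0$ and $a''\le Ce^{-\eta t}$, so $a$ is bounded below. The $u_i$ with $i\in I$ are bounded near infinity. Hence Jensen's inequality gives $\int\Psi\ge c\int^\infty e^{a(t)/b}dt=\infty$, a contradiction.

So $\al_j>1$ for all $j\notin I$, and $\Psi=O(|x|^{-2-\eta})$ for some $\eta>0$. By \eqref{kato} and comparison, the same bound holds for $v$, and hence for $f$. Now \eqref{rep} gives \eqref{log}.
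\end{proof}

Let $\bar w(t)$ be the mean of $w$ on the circle $|x|=e^t$, and put
$$q(t)=\bar w'(t)=\frac1{2\pi}\sum_j\mu_j(B_{e^t})\beta_j,\qquad T=\ip\rho{\bar w},\qquad M=T'=\frac{\nu(B_{e^t})}{2\pi}.$$
The function $T$ is non-negative, and it is convex for $t>\ln R_0$. By \eqref{comp}, for large $t$,
\begin{equation}\label{EM}
2\pi M(t-1)-C\le E(B_{e^t})\le2\pi M(t+1)+C\le2\pi T(t+2)+C.
\end{equation}
In the next two subsections we assume, for a contradiction, that
\begin{equation}\label{ass}
E(\R^2)=\infty\qquad\text{and}\qquad\ga:=\limsup_{t\to\infty}\frac{\ln T(t)}t<\frac1h.
\end{equation}
Then $M(t)\to\infty$, and $|q|$ is comparable to $M$ for large $t$. Fix $t_0>\ln R_0$ with $M,T\ge1$ on $[t_0,\infty)$. Since $E(B_R)=o(R)$, Lemma \ref{la} provides a set $I$ with $|B_R\setminus X_I|=o(R^2)$. We take $G=F-F_I$ for this $I$.

\subsection{The case of positive order}
The Coxeter number enters through the following inequality.

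\begin{lemma}\label{lcox}
Let $g\in H^1(\R/2\pi\mathbb Z;\R^n)$, and suppose that each component $g_j$ has a zero. Then $\int|g'|^2\ge h^{-2}\int|g|^2$.
\end{lemma}

\begin{proof}
Relabel the indices so that $g_j(a_j)=0$ with $0=a_0\le a_1\le\dots\le a_n\le a_{n+1}=2\pi$. Put $\hat g=s_1\cdots s_jg$ on $[a_j,a_{j+1}]$. Since $s_j$ fixes $g(a_j)$, the map $\hat g$ is continuous. Moreover $\hat g(2\pi)=c\,\hat g(0)$ with $c=s_1\cdots s_n$. Extend it by $\hat g(\theta+2\pi)=c\,\hat g(\theta)$. The extension has period $2\pi h$. Its mean is fixed by $c$ and therefore vanishes. Wirtinger's inequality gives the result.
\end{proof}

\begin{lemma}\label{lpos}
Assumption \eqref{ass} cannot hold with $\ga>0$.
\end{lemma}

\begin{proof}
The proof has three steps.

{\it Step 1.} We construct a blow-down limit.

Put $\varphi(t)=\ln T(t)-\ga t$ and let $\e>0$. There are arbitrarily large $t_*$ such that $\varphi(t_*)\ge-\e t_*/4$ and $\varphi(t)\le\e\max(t,t_*)/4$ for all $t\ge t_0$. The function $\varphi(t)-\e|t-t_*|$ then attains its maximum on $[t_0,\infty)$ at some $t'\ge t_*/2$, and $\varphi(t)\le\varphi(t')+\e|t-t'|$. Letting $\e\to0$, we find $t_k\to\infty$ with
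$$\limsup_{k\to\infty}T(t_k+t)/T(t_k)\le e^{\ga t}\quad\text{for every }t\in\R.$$
Set $R_k=e^{t_k}$, $T_k=T(t_k)$ and $w^k(x)=w(R_kx)/T_k$. The mean value inequality for $\ip\rho w$ shows that $w^k$ is locally bounded in $\R^2\setminus\{0\}$. By \eqref{sign} we have $\Delta|w^k|^2\ge2|\nabla w^k|^2$, so $w^k$ is also bounded in $H^1_{loc}(\R^2\setminus\{0\})$.

A subsequence converges weakly to a map $V$. Its components are non-negative, each $\ell_j(V)$ is subharmonic in $\R^2\setminus\{0\}$, and
\begin{equation}\label{growth}
|V(x)|\le C|x|^\ga.
\end{equation}
The mean of $\ip\rho V$ on the unit circle is $1$.

{\it Step 2.} In the coordinates $x=e^{t+i\theta}$, we claim that
\begin{equation}\label{equi}
\int_0^{2\pi}|V_t|^2d\theta=\int_0^{2\pi}|V_\theta|^2d\theta\quad\text{for a.e. }t.
\end{equation}

By \eqref{comp}, the measures $T_k^{-1}R_k^2\E(R_kx)\,dx$ converge in $\R^2\setminus\{0\}$ to $\Delta\ip\rho V$. This measure has no atoms, because $V$ is locally bounded. By \eqref{EM}, $\limsup_kE(B_{rR_k})/T_k\le Cr^\ga$, so no mass concentrates at the origin either.

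Fix $A>1$ and cover $B_{AR_k}$ by a grid of squares $Q$ of side $\eta R_k$. For large $k$, \eqref{area} applies to every $Q$. Hence
$$\int_{B_{AR_k}}|G|\le C_AT_k\big(1+\max_QE(Q)\big).$$
Letting $k\to\infty$ and then $\eta\to0$, we obtain $\int_{B_{AR_k}}|G|=o(T_k^2)$. Integrate \eqref{poh}, with $x_0=0$, against a test function of the radius, and use \eqref{w} to replace $u$ by $-w$. This gives
\begin{equation}\label{eqk}
\int\psi(|x|)\big(|w^k_r|^2-|w^k_\tau|^2\big)dx\to0\quad\text{for all }\psi\in C_c^\infty(0,\infty).
\end{equation}

To pass to the limit we follow Delort \cite{De}. In complex notation, the integral in \eqref{eqk} is the real part of a sum of terms $\int\chi\,\partial_z\ell_i(w^k)\,\partial_z\ell_j(w^k)$ with $\chi\in C_c^\infty(\mathbb C\setminus\{0\})$. Near the support of $\chi$, write each $\ell_j(w^k)$ as a harmonic function plus the logarithmic potential of a compactly supported positive measure. The harmonic parts converge smoothly, and the measures converge weakly to measures without atoms. The term that involves two potentials is a constant times the integral of
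$$\int\frac{\chi(z)\,dx}{(z-a)(z-b)}=\frac{\hat\chi(a)-\hat\chi(b)}{a-b},\qquad\hat\chi(a)=\int\frac{\chi(z)}{z-a}\,dx,$$
against the product of the two measures. This kernel is bounded, and it is continuous off the diagonal, which is a null set for the limiting product measure. Hence every term converges to the corresponding term for $V$, and \eqref{equi} follows.

{\it Step 3.} We show that $V$ is homogeneous and reach a contradiction.

Represent each $\ell_j(V)$ by its upper semicontinuous version. Mollifications of $V$ then converge at every point and in $H^1_{loc}$. So $V_j\ge0$ everywhere, and
$$\Delta|V|^2=2|\nabla V|^2+2\sum_jd_jV_j\,\Delta\ell_j(V),$$
where the last sum is a non-negative measure. Let $H(t)=\int_0^{2\pi}|V|^2d\theta$. By \eqref{equi} and the Cauchy-Schwarz inequality,
\begin{equation}\label{alm}
H''\ge4\int_0^{2\pi}|V_t|^2d\theta\ge\frac{(H')^2}H
\end{equation}
where $H>0$. Thus $\ln H$ is convex on the component of $\{H>0\}$ containing $0$. A convex function cannot tend to $-\infty$ at a finite endpoint, so this component is $\R$. By \eqref{growth}, the convex function $\ln H-2\ga t$ is bounded above on $\R$, and so it is constant.

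Consequently equality holds throughout \eqref{alm}. This means that $V=e^{\ga t}g(\theta)$ with $g\in H^1$, and that $V_j\,\Delta\ell_j(V)=0$ for every $j$. Since $K^{-1}$ has positive entries, the circular mean of $\ell_j(V)$ is a positive multiple of $e^{\ga t}$. Therefore $\Delta\ell_j(V)\ne0$, and $g_j$ must have a zero. But \eqref{equi} says that $\int|g'|^2=\ga^2\int|g|^2$. Lemma \ref{lcox} now gives $\ga\ge1/h$, contrary to \eqref{ass}.
\end{proof}

\subsection{The case of order zero}
Here the blow-down limit may be constant. We compare instead an upper and a lower bound for the Dirichlet integral.

\begin{lemma}\label{lzero}
Assumption \eqref{ass} cannot hold with $\ga=0$.
\end{lemma}

\begin{proof}
If $\ga=0$, then $\ln M(t)=o(t)$. We proceed in four steps.

{\it Step 1.} We claim that for every large $s$ there is $t\in[2s,5s]$ with the following properties. Writing $r=e^t$, $M=M(t)$ and $q=q(t)$, we have $E(B_{2r})\le CM$ and, as $s\to\infty$,
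\begin{equation}\label{good}
\int_{B_r\setminus B_{r/2}}|G|+r\int_{\partial B_r}\Big(|G|+\E+\Big|\nabla w-q\otimes\frac x{r^2}\Big|^2\Big)=o(M^2).
\end{equation}

The measure $d\ln M$ has mass $o(s)$ on $[t_0,8s]$. By the weak type estimate for its maximal function, there are $t'\in[2s,4s]$ and $\e_s\to0$ such that
$$|\ln M(\tau)-\ln M(t')|\le\e_s|\tau-t'|$$
for $t_0\le\tau\le8s$. The same holds for $\tau>8s$, since $\ln M(\tau)=o(\tau)$. It follows that, uniformly for $\ln r\in[t',t'+1]$,
\begin{equation}\label{quiet}
\int\min\Big(\frac r{|y|},\frac{|y|}r\Big)d|\mu_j|(y)=o(M(t')).
\end{equation}
By \eqref{comp}, the annulus $|\ln|x|-t'|<2$ has energy $o(M(t'))$. By \eqref{area}, the integral of $|G|$ over it is $o(M(t')^2)$.

The map $w$ differs from $\frac1{2\pi}\sum_j\beta_j\int\ln\frac{|x-y|}{1+|y|}d\mu_j(y)$ by a harmonic map. The circular means of the norm of this difference are $o(r)$, so it is constant. Hence
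$$\nabla w(x)=\frac1{2\pi}\sum_j\beta_j\otimes\int\frac{x-y}{|x-y|^2}\,d\mu_j(y).$$
Consider the contribution of a unit mass at $y$ to $r\nabla w-q\otimes x/r$ on $\partial B_r$. If $|y|\notin[r/2,2r]$, it is $O(\min(r/|y|,|y|/r))$. Otherwise its quadratic mean on the circle is at most $C(r/||y|-r|)^{1/2}$, which is integrable with respect to $dr/r$ over a bounded range of $\ln r$. By \eqref{quiet} and the inequalities of Minkowski and Chebyshev, \eqref{good} holds for a set of $t\in[t',t'+1]$ of positive measure. The bound on $E(B_{2r})$ follows from \eqref{EM}.

{\it Step 2.} We record three consequences.

By \eqref{w} and \eqref{good}, $|\mathbf F|\le CM^2/r\to0$. So $\mathbf F=0$, and $\Pi$ in \eqref{poh} is bounded. Next, \eqref{poh} on $B_r$ gives
\begin{equation}\label{q1}
4\int_{B_r}G=2\pi|q|^2+o(M^2).
\end{equation}
Finally, we may assume that Green's formula for $w$ holds on $B_r$, as it does for almost every radius. With \eqref{sign} and the Poincar\'e inequality on the circle, it gives
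\begin{equation}\label{q2}
\int_{B_r}|\nabla w|^2\le\int_{\partial B_r}\ip w{w_r}+C=2\pi\ip{\bar w}q+o(M^2).
\end{equation}

{\it Step 3.} We claim that
\begin{equation}\label{low}
\int_{B_r}|\nabla w|^2\ge(2\pi-o(1))\,t\,|q|^2.
\end{equation}

By \eqref{clear}, the points of $B_{r/2}$ at which $e^u$ has distance at least $\delta_0$ from all vacua can be covered by $CM$ closed unit discs centered in $B_{r/2}$. Add the disc $\overline B_{R_0}$. Whenever two discs meet, replace them by a disc that contains both and whose radius is the sum of their radii. We end with disjoint discs of total radius at most $CM=r^{o(1)}$.

Their complement in $B_{r/2}$ is connected, so on it $e^u$ stays within $\delta_0$ of a single vacuum. By comparison of areas, this vacuum is $\vv^I$. Thus $|G|\le C\E$ on the complement. By \eqref{good} and \eqref{q1}, every set $\Omega\subset B_r$ that contains the discs satisfies
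\begin{equation}\label{om}
4\int_\Omega G=2\pi|q|^2+o(M^2),
\end{equation}
uniformly in $\Omega$.

Now let the discs grow, as in \cite{J,S}. Each radius increases at unit logarithmic rate, and discs are merged as above when they touch. Stop when the total radius is $r/8$. This takes time $(1-o(1))t$, and the discs stay inside $B_r$. At each time, one disc contains $B_{R_0}$ and the others are disjoint from it. Summing \eqref{poh} over the discs $B$, with radii $r_B$, and using \eqref{om}, we get
$$\sum_Br_B\int_{\partial B}\big(|\nabla u|^2+2|G|\big)\ge2\pi|q|^2-o(M^2).$$
The annuli swept out by the circles are disjoint. Integration in time therefore yields
$$\int_{B_r\setminus B_{R_0}}\big(|\nabla u|^2+2|G|\big)\ge(2\pi-o(1))\,t\,|q|^2.$$
Since $\int_{B_r}|G|\le CM^2$ by \eqref{area}, and $\int_{B_r\setminus B_{R_0}}|\nabla(u+w)|^2\le CM$, we obtain \eqref{low}.

{\it Step 4.} We derive a contradiction.

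By \eqref{q2} and \eqref{low}, $|\bar w|\ge(1-o(1))t|q|$. On the other hand,
$$P:=tq-\bar w=\frac1{2\pi}\sum_j\beta_j\int_{B_r\setminus B_{R_0}}\ln|y|\,d\mu_j+O(1).$$
The coefficients of the $\beta_j$ are non-negative and $\bar w_j\ge0$, so $\ip{\bar w}P\ge-C|\bar w|$. From $t^2|q|^2=|\bar w|^2+2\ip{\bar w}P+|P|^2$ we conclude that $|P|=o(tM)$. But
$$\ip\rho P\ge\frac t8\big(M(t)-M(t/8)\big)-C.$$
Hence $M(t/8)/M(t)\to1$. Since $t\in[2s,5s]$, this gives $M(s+3)/M(s-3)\to1$ as $s\to\infty$ through all real values.

By \eqref{EM}, the energy $E_k$ of the annulus $e^k<|x|<e^{k+1}$ is therefore $o(M(k))$. Applying \eqref{area} to these annuli, we get
$$\int_{B_r}|G|\le C+C\sum_{0\le k\le t}(E_k+E_k^2)=o(M(t)^2).$$
This contradicts \eqref{q1}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{th1}]
By Lemma \ref{lfin}, $(i)$ implies $(ii)$ and $(iii)$. Clearly $(ii)$ implies $(iv)$, and $(iii)$ implies $(v)$. By \eqref{Ef}, \eqref{w} and \eqref{EM}, each of $(iv)$ and $(v)$ gives $T(t)=O(e^{\ga t})$ for some $\ga<1/h$. Lemmas \ref{lpos} and \ref{lzero} then give $(i)$.

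Now let $u$ be radial and write $E(r)=E(B_r)$. We have $(\frac12|u'|^2+F)'=-|u'|^2/r$ and $F$ is bounded, so $\int_1^\infty|u'|^2dr/r<\infty$. Integrating \eqref{id} gives $E(r)\le C+Cr|u'(r)|$. Thus $\int_1^\infty E(r)^2r^{-3}dr<\infty$, and $E(r)=o(r)$ by monotonicity.

By \eqref{clear} and radial symmetry, $e^u$ eventually stays within $\delta_0$ of one vacuum $\vv^I$. So $|F-F_I|\le C\E$ near infinity. Averaging \eqref{poh} over $r\in[R,2R]$, we obtain
$$E(R)^2\le C\big(1+E(2R)\big).$$
If $E$ were unbounded, then $E(2R)\ge E(R)^{3/2}$ for all large $R$. This is incompatible with $E(r)=o(r)$, so $(i)$ holds.
\end{proof}

\section{Construction via the gluing method}

We identify $\R^2$ with $\mathbb C$ and call a function symmetric if it is invariant under $z\mapsto\bar z$. We shall solve \eqref{cs} with $f$ replaced by
$$f_j^\e(u)=e^{u_j}\big(1-\e^2(Ke^u)_j\big)$$
for a small $\e>0$. Then $u(\e x)+2\rho\ln\e$ solves the original system.

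We first solve the equation outside a large disc. This leaves an error in the disc, which is neither small nor of one sign. We then replace the error by many small clusters of vortices and scalar Chern-Simons bubbles.

\subsection{The exterior problem}
Let $k$ be as in \eqref{pf}. Put
$$\varrho=|z|^{1/h},\qquad J=h^{-2}\varrho^{2-2h},\qquad x_j+iy_j=(\varsigma_jz)^{1/h},$$
with the principal branch. Then $|y_j|=\varrho\sin(\theta_j/h)$, and $J^{-1}\Delta$ is the Laplacian in the variables $(x_j,y_j)$. Let $\Sigma_j=\{\theta_j<\pi/8\}$. Fix a smooth function $\chi$ on $[0,\infty)$ that equals $1$ on $[0,\pi/4]$ and $0$ on $[\pi/3,\infty)$. For $\varrho\ge1$ define
$$\tu_i=\ln(4k_i^2J)-2k_i|y_i|-\sum_jK_{ij}\chi(\theta_j)\ln\big(1+e^{-2k_j|y_j|}\big).$$

Near the ray $\theta_i=0$ this equals $\ln(k_i^2J\sech^2k_iy_i)$. Near the opposite ray, put $x+iy=(-\varsigma_iz)^{1/h}$. Then $|y_i|=x\sin\frac\pi h-|y|\cos\frac\pi h$, and by \eqref{pf} the terms containing $|y|$ cancel:
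$$\tu_i=\ln(4k_i^2J)-2k_ix\sin\frac\pi h-\sum_{j\ne i}K_{ij}\ln(2\cosh k_jy).$$
So $\tu$ is smooth. We extend it smoothly and symmetrically to $\mathbb C$. For some $c>0$,
\begin{equation}\label{app}
J^{-1}e^{\tu_j}=k_j^2\sech^2k_jy_j+O(e^{-c\varrho}),\qquad J^{-1}(\Delta\tu+Ke^{\tu})=O(e^{-c\varrho}).
\end{equation}

Take $\sigma=2$ if $h=2$, and $\sigma=5/2$ if $h\ge3$. For symmetric $\R^n$-valued functions $H$ on $\{\varrho>R\}$, define
$$\|H\|=\max_j\|\ell_j(H)/\omega_j\|_{L^\infty},\qquad\omega_j=\varrho^{-\sigma}\big(e^{-k_j|y_j|}+\varrho^{-2}\big).$$
The linearized Toda operator is $L\phi=J^{-1}(\Delta\phi+\sum_je^{\tu_j}\phi_j\beta_j)$.

\begin{lemma}\label{llin}
For all large $R$ there is a linear map $\mathcal G$ such that $\phi=\mathcal GH$ is symmetric in $\mathbb C$, vanishes for $\varrho\le1$, solves $L\phi=H$ for $\varrho>R$, and satisfies
\begin{equation}\label{lin}
|\phi|+J^{-1}|\Delta\phi|\le C\|H\|\varrho^{1-\sigma}.
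\end{equation}
The constant $C$ is independent of $R$.
\end{lemma}

\begin{proof}
Let $\|H\|=1$, and extend $H$ by zero. By a Neumann series, it suffices to find $\phi$, depending linearly on $H$ and satisfying \eqref{lin}, with $\|L\phi-H\|\le C/R$.

{\it Step 1.} We solve the equations near the two rays.

Fix $j$, write $x,y,k$ for $x_j,y_j,k_j$, and work in the plane of $\zeta=x+iy$. The Darboux operator $\mathcal D=\tanh ky-k^{-1}\partial_y$ satisfies
$$(\Delta_\zeta+2k^2\sech^2ky)\,\mathcal D=\mathcal D\,\Delta_\zeta.$$
Decompose
$$H_j\mathbf 1_{\Sigma_j}=a(x)\sech(ky)\mathbf 1_{\Sigma_j}+H^0,\qquad\int H^0\sech ky\,dy=0.$$
In $\Sigma_j$ we have $|H_j|\le C\omega_j$. So $|a|\le Cx^{-\sigma}$ and $|H^0|\le C\omega_j$. Put
\begin{align*}
b(x)&=\frac1k\int_x^\infty\sin\big(k(x'-x)\big)a(x')\,dx',\\
\kappa(x,y)&=k\cosh ky\int_y^\infty H^0(x,y')\sech ky'\,dy'.
\end{align*}
Then $b''+k^2b=a$ and $|b|+|b'|\le Cx^{1-\sigma}$. Also $\mathcal D\kappa=H^0$. The function $\kappa$ is odd in $y$ and supported in $\overline\Sigma_j$, and $|\kappa|+|\kappa_y|\le C\omega_j$. With $\zeta'=x'+iy'$, define
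$$\psi(\zeta)=\frac1{2\pi}\int_{x',y'>0}\Big(\ln\frac{|\zeta-\zeta'||\zeta+\bar\zeta'|}{|\zeta-\bar\zeta'||\zeta+\zeta'|}+\frac{4yy'}{|\zeta|^2}\Big)\kappa(\zeta')\,dx'dy'.$$
This function is odd in $y$ and solves $\Delta_\zeta\psi=\kappa$ for $x>0$.

We claim that $|\psi|\le C|\zeta|^{-\sigma}$. For $|\zeta'|\le|\zeta|/2$ the kernel is $O(y'|\zeta'|^2|\zeta|^{-3})$, and for $|\zeta'|\ge2|\zeta|$ it is $O(y'/|\zeta|)$. Since $\int y'|\kappa|\,dy'\le Cx'^{-\sigma}$ and $1<\sigma<3$, both regions contribute $O(|\zeta|^{-\sigma})$. In the remaining region, the part $\varrho^{-\sigma-2}$ of the weight is handled by scaling. For the exponential part we use
$$\int_\R\Big|\ln\frac{|\zeta-\zeta'|}{|\zeta-\bar\zeta'|}\Big|dx'\le2\pi y'.$$
This proves the claim. Interior estimates give the same bound for $\nabla\psi$ when $|\zeta|\ge1$.

The function $\varphi_j=\mathcal D\psi+b\sech ky$ is even in $y$ and satisfies
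$$(\Delta_\zeta+2k^2\sech^2ky)\varphi_j=H^0+a\sech ky.$$
Let $\phi^1=\frac12\sum_j\chi(\theta_j)\varphi_j\beta_j$. Vectors $\beta_j$ with the same sign $\varsigma_j$ are orthogonal. Where $\chi(\theta_j)$ varies, $\psi$ is harmonic, so each derivative gains a factor $\varrho^{-1}$. Hence, for $\varrho>R$,
$$H-L\phi^1=H^2+O(e^{-c\varrho}),\qquad|H^2|\le C\varrho^{-\sigma-2},\qquad H^2_j=0\text{ in }\Sigma_j.$$
Indeed, in $\Sigma_j$ the vector $H^2$ is the projection of $H$ orthogonal to all $\beta_i$ with $\varsigma_i=\varsigma_j$. It involves only the $\ell_l(H)$ with $\varsigma_l\ne\varsigma_j$.

{\it Step 2.} We remove $H^2$ by reflection.

In the variable $\zeta=z^{1/h}$, the upper half-plane is a sector of angle $\pi/h$. Put $s_\pm=\prod_{\varsigma_j=\pm1}s_j$. Since $s_\pm^2=(s_+s_-)^h=1$, the dihedral group generated by the reflections in the two sides of the sector acts on $\R^n$ through $s_\pm$. Extend $H^2\mathbf 1_{\{\varrho>R\}}$ equivariantly to the $\zeta$-plane.

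Let $\Psi$ be its Newtonian potential minus the terms of order $\ln|\zeta|$, $|\zeta|^{-1}$ and $|\zeta|^{-2}$ in the expansion at infinity. If $h=2$, the extension is odd under $\zeta\mapsto-\zeta$, so the terms of even order cancel and only the dipole is subtracted. In both cases $\Psi$ is equivariant, $\Delta_\zeta\Psi=H^2$ for $\varrho>R$, and $|\Psi|\le C|\zeta|^{-\sigma}$.

The component $\Psi_j$ is odd across the ray $\theta_j=0$ and harmonic in a sector around it. So for $\theta_j\le\pi/12$,
$$|\nabla_\zeta\Psi_j|\le C\varrho^{-\sigma-1},\qquad|\Psi_j|\le C|y_j|\varrho^{-\sigma-1}.$$
The part of $\Psi$ orthogonal to all $\beta_i$ with $\varsigma_i=\varsigma_j$ is even across this ray. Therefore
$$\phi^2=\Psi-\frac12\sum_j\chi(4\theta_j)\big(1-\tanh k_j|y_j|\big)\Psi_j\beta_j$$
extends from the upper half-plane to a symmetric $C^1$ function. By the last estimates, $\ell_j(L\phi^2-H^2)=O(\varrho^{-1}\omega_j)$ for all $j$. We obtain $\phi$ by cutting off $\phi^1+\phi^2$ in $1\le\varrho\le2$.
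\end{proof}

Let $D=\{\varrho<R\}$, and put $\|\Theta\|_*=\sup_{z\notin D}|z||\Theta(z)|$.

\begin{lemma}\label{lext}
We can fix $R$ and $\e_0>0$ with the following property. If $\e\le\e_0$ and $\Theta$ is symmetric with $\|\Theta\|_*\le\e_0$, then there is $H$ with $\|H\|\le1$, depending continuously on $\Theta$, such that $\phi[\Theta]=\mathcal GH$ solves
\begin{equation}\label{ext}
\Delta(\tu+\phi)+Kf^\e(\tu+\phi+\Theta)=0\quad\text{outside }D.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{ext} reads $H=\mathcal Q(H)$, where, with $\phi=\mathcal GH$,
$$\mathcal Q(H)=-J^{-1}\Big(\Delta\tu+Kf^\e(\tu+\phi+\Theta)-\sum_je^{\tu_j}\phi_j\beta_j\Big).$$
By \eqref{app},
$$|\ell_j(\mathcal Q(H))|\le Ce^{-c\varrho}+Ce^{-2k_j|y_j|}\big(|\phi|^2+|\Theta|+\e^2J\big).$$
Each of $2\sigma-2$, $h$ and $2h-2$ is at least $\sigma$. Thus
$$\|\mathcal Q(H)\|\le C\big(e^{-cR/2}+\|H\|^2+\|\Theta\|_*+\e^2\big).$$
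In the same way, the derivative of $\mathcal Q$ has norm at most $C(\|H\|+\|\Theta\|_*+\e^2)$. So $\mathcal Q$ is a uniform contraction of a small ball when $R$ is large and $\e_0$ is small.
\end{proof}

\subsection{The scalar bubble}
Let $g(U)=e^U(1-2e^U)$ and $\N\mu=-\frac1{2\pi}\ln|\cdot|*\mu$. By \cite[Theorem 2.1]{CFL}, for each $\al>2$ the equation $\Delta U+2g(U)=0$ has a smooth radial solution with $U<-\ln2$ and $U=-2\al\ln r+O(1)$. It satisfies $U'<0$ for $r>0$ and $\int g(U)=2\pi\al$.

Since $g(U)=O(r^{-2\al})$, nearby values of $U(0)$ give solutions of the same kind, and $\al$ is a $C^1$ function of $U(0)$. The regular radial solution of the linearized equation is $-2\frac{d\al}{dU(0)}\ln r+O(1)$. By Sard's theorem and the inverse function theorem, we can therefore fix a solution $U$ such that
\begin{itemize}
\item its exponent $\al_0$ is rational, $\al_0\ge5$, and $\al_0\ge4\max_j\ell_j(\rho)$;
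\item $\Delta+2g'(U)$ has no non-zero bounded radial function in its kernel.
\end{itemize}
Write $U=2\N g(U)+A_0$. Let $\mathcal Z$ be the space with norm $\|\mu\|_{\mathcal Z}=\|(1+|y|)^5\mu\|_{L^\infty(\R^2)}$.

\begin{lemma}\label{lbub}
For $(\al,r)$ near $(\al_0,0)$ in $\R\times\mathcal Z$, the equations
\begin{equation}\label{bub}
\mu=g(2\N\mu+A)+g'(U)\,c\cdot y+r,\qquad\int\mu=2\pi\al,\qquad\int y\,\mu=0
\end{equation}
have a unique solution $(\mu,A,c)\in\mathcal Z\times\R\times\R^2$ near $(g(U),A_0,0)$. It is of class $C^1$ in $(\al,r)$, and $|c|\le C\|r\|_{\mathcal Z}$.
\end{lemma}

\begin{proof}
Since $g'(U)=O(|y|^{-10})$, the equations are of class $C^1$, and their linearization is Fredholm of index zero. An element $(\dot\mu,\dot A,\dot c)$ of the kernel gives a solution $\varphi=2\N\dot\mu+\dot A+\dot c\cdot y$ of $\Delta\varphi+2g'(U)\varphi=0$ with
$$\varphi=\dot A+\dot c\cdot y+O(|y|^{-2})\quad\text{at infinity}.$$
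Let $\varphi_m(t)$, $t=|y|$, be a real Fourier coefficient of order $m$. Then $\varphi_0=0$ by the choice of $U$. Next, $\varphi_1$ is a multiple of $U'\sim-2\al_0/t$, so $\varphi_1=0$. For $m\ge2$, the quotient $v=\varphi_m/U'$ vanishes at $0$ and satisfies
$$(tU'^2v')'=(m^2-1)U'^2v/t.$$
Hence $|v|$ is non-decreasing. As $v\to0$ at infinity, $\varphi_m=0$.

So the kernel is trivial, and the implicit function theorem applies. When $r=0$, uniqueness and rotational invariance give $c=0$. This yields the bound on $c$.
\end{proof}

For these solutions we have, uniformly,
\begin{equation}\label{pot}
\N\mu=-\al\ln|y|+O(|y|^{-2})\ \text{ for }|y|\ge1,\qquad|\nabla\N\mu|\le\frac C{1+|y|}.
\end{equation}

\subsection{The clusters}
Choose an integer $m\ge1$ such that $n_j=m\ell_j(\rho)$ and $N=m\al_0/2$ are integers. Then
\begin{equation}\label{neutral}
N\ge2n_j,\qquad\al_0\sum_jn_j\beta_j=2N\rho.
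\end{equation}
A cluster will consist of $N$ vortices and $n_j$ bubbles in the $j$-th component, for each $j$. By \eqref{neutral}, it has no net charge if every bubble has exponent $\al_0$. Varying the exponents produces any small charge.

\begin{proof}[Proof of Theorem \ref{th2}]
We choose parameters in the following order: a small $\delta>0$ depending only on $K,\al_0,m$, a bound $M_0$, a small mesh $\eta$, and finally $\e$. Put
$$\la=\e^{1-1/\al_0}.$$
The proof has five steps.

{\it Step 1.} We discretize a source in $D$.

Let $\mathcal A$ be the set of points of $\eta(\mathbb Z+i\mathbb Z+i/2)$ that lie in $D$ at distance at least $\eta$ from $\partial D$. For $a\in\mathcal A$, let $D_a\subset D$ be its Voronoi cell, which has diameter $O(\eta)$. For a symmetric $s\in L^4(D;\R^n)$ with $\|s\|_4\le M_0$, put
$$\ga_a=\frac1{4\pi}\int_{D_a}s,\qquad\Theta_0=\sum_{a\in\mathcal A}2\ga_a\ln|z-a|+\N s.$$
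Then $|\ga_a|\le CM_0\eta^{3/2}$. The contribution of $D_a$ to $\Theta_0(z)$ is $\frac1{2\pi}\int_{D_a}\ln\frac{|z-a|}{|z-z'|}s(z')\,dz'$. Cells at distance more than $\sqrt\eta$ from $z$ contribute $O(\sqrt\eta/(1+|z|))$ in total. By H\"older's inequality, the others contribute $O(\eta^{3/4}|\ln\eta|)$, apart from a term $O(|\ga_a|\ln^+(\eta/|z-a|))$ from the nearest lattice point. Hence, for $\eta$ small in terms of $M_0$,
\begin{equation}\label{disc}
\|\Theta_0\|_*\le\e_0/2,\qquad\int_De^{4|(\Theta_0)_j|}\le2|D|\quad\text{for all }j.
\end{equation}

{\it Step 2.} We define the unknowns and the ansatz.

All objects attached to points $a$ in the lower half-plane are the mirror images of those in the upper half-plane. Fix $\sum_jn_j$ distinct real numbers $\xi_b$, of which $n_j$ are given the type $j(b)=j$. In the cluster at $a$ we put
$$z_b=a+\la\xi_b,\qquad\al_b=\al_0-2\ell_{j(b)}(\ga_a)/n_{j(b)},$$
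omitting $a$ from the notation. By \eqref{neutral},
\begin{equation}\label{charge}
2N\rho-\sum_b\al_b\beta_{j(b)}=2\ga_a.
\end{equation}
The unknowns are $s$ and, for each bubble of each cluster, a pair $(r_b,\tau_b)\in\mathcal Z\times\R$. They range over the closed convex set
\begin{equation}\label{set}
\|s\|_4\le M_0,\qquad\|r_b\|_{\mathcal Z}\le\e^{1/\al_0-\delta},\qquad\e^\delta\le\tau_b\le\e^{-\delta}.
\end{equation}

Let $(\mu_b,A_b,c_b)$ solve \eqref{bub} with data $(\al_b,r_b)$, and put $W_b=2\N\mu_b+A_b$. Define $\kappa_b\in\mathbb C$ by $2\re(\kappa_b\e y/\la)=c_b\cdot y$, so that $|\kappa_b|\le C\e^{-\delta}$. Let $P_j$ be the monic polynomial of degree $N$ obtained by adding to $\xi^{N-2n_j}\prod_{j(b)=j}(\xi-\xi_b)^2$ the Hermite interpolant of degree less than $2n_j$ for which
$$P_j(\xi_b)=\tau_b,\qquad P_j'(\xi_b)=\tau_b\kappa_b\qquad\text{whenever }j(b)=j.$$
Its coefficients are $O(\e^{-2\delta})$, and its zeros will give the vortex points. Define
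$$w_{a,i}(z)=\ln\Big|\la^NP_i\Big(\frac{z-a}\la\Big)\Big|^2+\sum_bK_{i\,j(b)}\Big[(\N\mu_b)\Big(\frac{z-z_b}\e\Big)-\al_b\ln\e\Big].$$
By \eqref{pot} and \eqref{charge}, for $|z-a|\ge\la\e^{-4\delta}$,
\begin{equation}\label{far}
w_a=2\ga_a\ln|z-a|+O\Big(\frac{\la\e^{-2\delta}}{|z-a|}\Big),\qquad|\nabla w_a|\le\frac C{|z-a|}.
\end{equation}
So $\Theta=\sum_aw_a+\N s$ satisfies $\|\Theta\|_*\le\e_0$ for small $\e$. Our ansatz is
$$u=\tu+\phi[\Theta]+\Theta.$$

{\it Step 3.} We estimate $u$ inside a cluster.

Let $\Omega_b=B(z_b,\la\e^{4\delta})$ and $j=j(b)$. In $\Omega_b$ write $z=z_b+\e y=z_b+\la t$, so that $|t|\le\e^{4\delta}$. Define $Q_b$ by
\begin{equation}\label{split}
u_j(z)+2\ln\e=2\N\mu_b(y)+\ln|P_j(\xi_b+t)|^2+Q_b(z).
\end{equation}
The functions $\tu$, $\phi$ and $\N s$ are bounded in $C^1(D)$. Hence \eqref{pot} and \eqref{far} give $|\nabla Q_b|\le C/\la$. Together with \eqref{charge}, they also give
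\begin{equation}\label{height}
\begin{aligned}
Q_b(z_b)&=(2-2\al_b)\ln\e+(2\ga_{a,j}+2\al_b)\ln\la+O(1)\\
&=O(|\ga_a||\ln\e|)+O(1).
\end{aligned}
\end{equation}
The second equality is the reason for the choice of $\la$. The terms $O(1)$ may depend on $\eta$, but not on $\e$. By Taylor's formula,
$$\ln|P_j(\xi_b+t)/\tau_b|^2=2\re(\kappa_bt)+O(\e^{-3\delta}|t|^2).$$
Consequently
\begin{equation}\label{psi}
\psi_b:=\ln|P_j(\xi_b+t)/\tau_b|^2+Q_b(z)-Q_b(z_b)=c_b\cdot y+O(\e^{1/\al_0}|y|),
\end{equation}
and $\psi_b\to0$ uniformly in $\Omega_b$ as $\e\to0$.

In the whole disc $|z-a|\le\la\e^{-4\delta}$ we have
$$u_i=\ln\Big|P_i\Big(\frac{z-a}\la\Big)\Big|^2+2\ga_{a,i}\ln\la-\sum_bK_{i\,j(b)}\al_b\ln\frac{\e+|z-z_b|}\la+O(1).$$
Let $\Omega^i$ be the union of all discs $\Omega_b$ of type $i$, over all clusters. Taking $\eta$ so small that $|\ga_a|\le\delta$, we get in this disc
\begin{equation}\label{small}
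e^{u_i}\le\e^{-C_1\delta}\ \text{ off }\Omega^i,\qquad\e^2e^{u_i}\le\e^{-C_1\delta}\ \text{ in }\Omega^i.
\end{equation}
The constant $C_1$ depends only on $K,\al_0,m$.

{\it Step 4.} We define a map of the set \eqref{set} into itself.

Put
\begin{align*}
\hat s&=\Delta(\tu+\phi)+\sum_i\mathbf 1_{D\setminus\Omega^i}f_i^\e(u)\beta_i\quad\text{in }D,\\
2\ln\hat\tau_b&=A_b-Q_b(z_b),\\
\hat r_b&=\mathbf 1_{\Omega_b}\Big[g(W_b+\psi_b)-\e^2e^{W_b+\psi_b}\sum_{l\ne j(b)}K_{j(b)\,l}e^{u_l}\Big]-g(W_b)-g'(U)\,c_b\cdot y,
\end{align*}
where $\hat r_b$ is regarded as a function of $y$.

By \eqref{small}, the discs $|z-a|\le\la\e^{-4\delta}$ contribute $O(\la^{1/2}\e^{-C\delta})=o(1)$ to the $L^4$ norm of the sum in $\hat s$, provided $\delta$ is small. Outside these discs, $\Theta=\Theta_0+o(1)$ and $\e^2e^{u_i}=o(1)$. By \eqref{lin} and \eqref{disc}, $\|\hat s\|_4$ is therefore bounded by a constant independent of $M_0$, once $\eta$ and $\e$ are small. We take $M_0$ to be this constant.

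By \eqref{height}, $\e^\delta\le\hat\tau_b\le\e^{-\delta}$ if $\eta$, and then $\e$, are small.

It remains to estimate $\hat r_b$. Lemma \ref{lbub} gives
$$|W_b-U|\le(C|\ga_a|+o(1))\ln(2+|y|),\qquad|c_b|\le C\e^{1/\al_0-\delta}.$$
In $\Omega_b$ we write
\begin{multline*}
g(W_b+\psi_b)-g(W_b)-g'(U)c_b\cdot y\\
=\big[g(W_b+\psi_b)-g(W_b)-g'(U)\psi_b\big]+g'(U)(\psi_b-c_b\cdot y).
\end{multline*}
By \eqref{psi}, this has $\mathcal Z$-norm at most $(C|\ga_a|+o(1))\e^{1/\al_0-\delta}+C\e^{1/\al_0}$. By \eqref{small}, the term containing the $e^{u_l}$ has norm $O(\e^{2-C_1\delta})$. Outside $\Omega_b$ we have $|y|\ge\e^{4\delta-1/\al_0}$ and $\hat r_b=O(|y|^{-8})$, which contributes $O(\e^{3/\al_0-12\delta})$. Altogether $\|\hat r_b\|_{\mathcal Z}\le\e^{1/\al_0-\delta}$ for small $\delta$, $\eta$ and $\e$.

{\it Step 5.} We conclude by Schauder's theorem.

Fix $\e$. The map $(s,r_b,\tau_b)\mapsto(\hat s,\hat r_b,\hat\tau_b)$ is continuous. It depends on the unknowns only through finitely many bounded parameters and the potentials $\N s$ and $\N\mu_b$. These potentials form precompact families in $C_{loc}(\R^2)$. At infinity each is a multiple of the logarithm, plus a dipole, plus a uniform remainder of order $-2$. So $\Theta$ ranges in a precompact set for $\|\cdot\|_*$. Also $\hat r_b=O(|y|^{-8})$ uniformly. Hence the map is compact, and it has a fixed point.

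At the fixed point, \eqref{split} and $\hat\tau_b=\tau_b$ give $u_j+2\ln\e=W_b+\psi_b$ in $\Omega_b$, where $j=j(b)$. Then \eqref{bub} and $\hat r_b=r_b$ give
$$\mu_b\Big(\frac{z-z_b}\e\Big)=\e^2\,\mathbf 1_{\Omega_b}f_j^\e(u).$$
Let $p_{ik}$ run over the points $a+\la\xi$, where $a\in\mathcal A$ and $\xi$ is a zero of the corresponding $P_i$, counted with multiplicity. We obtain
$$\Delta\Theta_i=4\pi\sum_k\delta_{p_{ik}}-\sum_jK_{ij}\mathbf 1_{\Omega^j}f_j^\e(u)-s_i\mathbf 1_D.$$
Combining this with $\hat s=s$ in $D$ and with \eqref{ext} outside $D$, we find
$$\Delta u_i+\sum_jK_{ij}f_j^\e(u)=4\pi\sum_k\delta_{p_{ik}}\quad\text{in }\R^2.$$
The regular parts of the $u_i$ are smooth by elliptic regularity.

Finally, $u-\tu\to0$ at infinity. So the definition of $\tu$ gives \eqref{plume} for $u$, and $u_j\to-\infty$ because $h\ge2$. Since $J\,dx=dx_j\,dy_j$ and $\int_\R k_j^2\sech^2k_jy\,dy=2k_j$, \eqref{app} gives
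$$\int_{B_r}f^\e_j(u)\,dx=(2k_j+o(1))r^{1/h}\quad\text{as }r\to\infty.$$
The function $u(\e x)+2\rho\ln\e$ therefore solves \eqref{cs} with vortex points $p_{ik}/\e$, and it satisfies \eqref{plume} and \eqref{flux} with $\e^{1/h}k_j$ in place of $k_j$.
\end{proof}

\end{document}
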